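\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\VR}{\mathrm{VR}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\HH}{\widetilde H}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}

\title[Collapsing Vietoris--Rips complexes]{Collapsing Vietoris--Rips Complexes of Hamming and Johnson Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Vietoris--Rips complex at scale $r$ of any set of vertices of a Hamming graph is $2^r$-collapsible. The $n$-cube attains this bound for every $n>r$, which proves a conjecture of Shukla. For Johnson and Grassmann graphs the sharp bound is $\binom{2r+1}{r}$.
\end{abstract}
\maketitle

\section{Introduction}

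The {\it Vietoris--Rips complex} $\VR(X;r)$ of a metric space $X$ has as its faces the finite subsets of diameter at most $r$. For the $n$-cube $Q_n$, Adamaszek and Adams \cite{AA} found its homotopy type when $r\le 2$, and Feng \cite{Feng} did so when $r=3$. No description is known for general $r$. When $n=r+1$ the complex is a join of $2^r$ copies of the 0-sphere, and this sphere remains essential in all larger cubes \cite{AV}. Shukla \cite{Shukla} conjectured that nothing larger ever appears, in a strong sense: the {\it collapsibility number} of $\VR(Q_n;r)$ should be $2^r$ for all $n>r$. (Definitions are given in Section \ref{s:Definitions}.) He proved this for $r=2$ and $r=3$.

Selvaraja \cite{Sel} recently treated the case $n=r+2$, and related the general case to a set-pair problem that grew out of work of Alon, Jin and Sudakov \cite{AJS}. Gao and Zhao \cite{GZ} solved that problem, and their theorem bounds the collapsibility number by $2^{r+1}$. Their inequality is sharp, so a further idea is needed to remove the factor of two. Selvaraja proposed a refined inequality that would do this \cite[Conjecture 5.9]{Sel}.

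Our argument loosely resembles one of Bachman \cite{Bachman} from 3-manifold topology. He encodes a complex of compressing disks by the crossings between two families of chords, and discards dominated vertices until only a cone or a join of 0-spheres is left. In the second case each 0-sphere is a pair of crossing chords, and the number of pairs is the index of the surface. If crossing is viewed as an intersection pairing, then each such pair spans a hyperbolic plane, and so uses up {\it two} dimensions. We count dimensions for a pairing in which two points ``cross'' when they are more than $r$ apart. This recovers the missing factor, and gives the following.

\begin{thm}
\label{t:main}
Let $r\ge 0$ be an integer. Suppose that either
	\begin{enumerate}
		\item $\Gamma$ is a Hamming graph and $d=2^r$, or
		\item $\Gamma$ is a Johnson or Grassmann graph and $d=\binom{2r+1}{r}$.
	\end{enumerate}
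Then for every set $X$ of vertices of $\Gamma$ the complex $\VR(X;r)$ is $d$-collapsible, and $\HH_i(\VR(X;r))=0$ for all $i\ge d$. If $r$ is less than the diameter of $\Gamma$, then $\VR(\Gamma;r)$ has collapsibility number exactly $d$, and $\HH_{d-1}(\VR(\Gamma;r))$ is a non-trivial free abelian group.
\end{thm}

Taking $\Gamma=Q_n$ proves Shukla's conjecture. It also shows that the top non-vanishing homology of $\VR(Q_n;r)$ lies in dimension exactly $2^r-1$ for all $n>r$. We do not determine the rank of this group. Selvaraja's conjecture is Lemma \ref{l:SetPair} below.

Every finite subset of $\ZZ^n$, of a median graph, or of the standard Cayley graph of a Coxeter group embeds isometrically in a cube. Hence the Vietoris--Rips complexes of all of these spaces at scale $r$ have no reduced homology in dimensions $2^r$ and above. When $\Gamma$ is the Johnson graph $J(n,k)$ and $r=k-1$, the complex in Theorem \ref{t:main} is the independence complex of a Kneser graph.

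The pairings of Section \ref{s:Proof} belong to the exterior algebra method of Lov\'asz \cite{Lovasz}. The one for Grassmann graphs is the general position argument of F\"uredi \cite{Furedi}. The one for Hamming graphs implies the inequality of Gao and Zhao, and we claim no priority for it. Set-pair inequalities were used to bound collapsibility numbers by Matou\v sek and Tancer \cite{MT} and by Lew \cite{Lew}. Our contribution is to use the isotropy of faces to halve the resulting bounds, which makes them sharp. The proof below is self-contained.

\section{Collapsible complexes in graphs}
\label{s:Definitions}

Throughout this paper graphs and simplicial complexes are finite, and $\HH_i$ denotes reduced homology with integer coefficients. The empty set counts as a face, so the complex $\{\emptyset\}$ has $\HH_{-1}=\ZZ$. A set of vertices of a graph $\Gamma$ always carries the path metric $\rho$ of $\Gamma$.

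\begin{dfn}
A {\it Hamming graph} has vertex set $\Sigma_1\times\dots\times\Sigma_n$, where each $\Sigma_i$ has at least two elements, and $\rho(x,y)$ is the number of coordinates in which $x$ and $y$ differ. Its diameter is $n$. When each $\Sigma_i$ has exactly two elements it is the {\it cube} $Q_n$.
\end{dfn}

\begin{dfn}
The vertices of a {\it Grassmann graph} are the $k$-dimensional subspaces of $\FF_q^n$, and $\rho(U,U')=k-\dim (U\cap U')$. The {\it Johnson graph} $J(n,k)$ is the isometric subgraph formed by the coordinate subspaces, which we identify with the $k$-subsets of $\{1,\dots,n\}$. Both graphs have diameter $\min(k,n-k)$.
\end{dfn}

\begin{dfn}
A complex $K$ is {\it flag} if every set of vertices that are pairwise joined by edges is a face. For a vertex $v$ of $K$, we write $K-v$ for the subcomplex of faces that miss $v$. The {\it link} $\lk(v)$ consists of the faces $\sigma$ of $K-v$ for which $\sigma\cup\{v\}$ is a face of $K$.
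\end{dfn}

Vietoris--Rips complexes are flag, as are links in flag complexes. A vertex is {\it dominated} if its link is a cone. The next definition, due to Wegner \cite{Wegner}, extends the removal of dominated vertices to faces of higher dimension.

\begin{dfn}
Suppose a face $\sigma$ of $K$ has at most $d$ vertices and lies in a unique maximal face. The {\it $d$-collapse at $\sigma$} removes all faces that contain $\sigma$. The complex $K$ is {\it $d$-collapsible} if a sequence of $d$-collapses removes all of its faces. The least such $d$ is the {\it collapsibility number} of $K$.
\end{dfn}

If $\sigma$ is not itself maximal, then the collapse at $\sigma$ does not change reduced homology. If it is maximal, then the collapse removes a single simplex of dimension less than $d$. Hence a $d$-collapsible complex has $\HH_i=0$ for all $i\ge d$.

\section{Complexes with an intersection pairing}

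We begin with two standard ways to build up a collapsible complex (see e.g.~\cite{Tancer}).

\begin{lem}
\label{l:Cone}
If $K$ is a cone with apex $v$, and $K-v$ is $d$-collapsible, then $K$ is $d$-collapsible.
\end{lem}

\begin{proof}
If $\sigma$ lies in a unique maximal face $\tau$ of $K-v$, then it lies in the unique maximal face $\tau\cup\{v\}$ of $K$. Collapsing $K$ at $\sigma$ yields the cone on the result of collapsing $K-v$ at $\sigma$. So the sequence that collapses $K-v$ also collapses $K$.
\end{proof}

\begin{lem}
\label{l:RemoveVertex}
If $\lk(v)$ is $(d-1)$-collapsible and $K-v$ is $d$-collapsible, then $K$ is $d$-collapsible.
\end{lem}

\begin{proof}
A $(d-1)$-collapse of $\lk(v)$ at $\sigma$ corresponds to a $d$-collapse of $K$ at $\sigma\cup\{v\}$, and the latter does not affect $K-v$. Collapsing the link in this way removes exactly the faces that contain $v$. We then collapse $K-v$.
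\end{proof}

The following notion is loosely analogous to Bachman's chord diagram.

\begin{dfn}
\label{d:Pairing}
Let $K$ be a flag complex. A {\it pairing of genus $d$} for $K$ consists of a vector space $V$ of dimension $2d$ over some field, a non-degenerate bilinear form $B$ on $V$ that is symmetric or skew-symmetric, and a map $\phi$ from the vertices of $K$ to $V$, such that
\[B(\phi(x),\phi(y))=0 \quad\text{if and only if}\quad \{x,y\}\text{ is a face of }K.\]
The case $x=y$ is included, so each $\phi(x)$ is orthogonal to itself. The pairing is {\it proper} if no $\phi(x)$ is zero.
\end{dfn}

A pairing for $K$ restricts to a pairing for each induced subcomplex. Passing to a link does better.

\begin{lem}
\label{l:Link}
Suppose $K$ has a pairing of genus $d$, and $v$ is a vertex of $K$. If $\phi(v)=0$, then $K$ is a cone with apex $v$. Otherwise $\lk(v)$ has a pairing of genus $d-1$.
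\end{lem}

\begin{proof}
If $\phi(v)=0$ then $v$ is joined to every other vertex, and since $K$ is flag it is a cone.

Otherwise let $L$ be the line spanned by $\phi(v)$. Then $L^\perp$ is a hyperplane that contains $L$, and $(L^\perp)^\perp=L$. Thus $B$ induces a non-degenerate form on $L^\perp/L$, which has dimension $2d-2$. Every vertex $x$ of $\lk(v)$ has $\phi(x)\in L^\perp$, and passing to the quotient does not change the values $B(\phi(x),\phi(y))$. As $K$ is flag, two vertices of $\lk(v)$ are joined in $\lk(v)$ exactly when they are joined in $K$. So the images of these vectors in $L^\perp/L$ give the required pairing.
\end{proof}

Each vertex we choose therefore either cones off the complex, or uses up two dimensions of $V$. The second alternative can occur at most $d$ times in a row.

\begin{lem}
\label{l:Genus}
If $K$ has a pairing of genus $d$, then
	\begin{enumerate}
		\item $K$ is $d$-collapsible, and hence $\HH_i(K)=0$ for $i\ge d$, and
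		\item $\HH_{d-1}(K)$ is free abelian.
	\end{enumerate}
If the pairing is proper and $K'$ is an induced subcomplex of $K$, then inclusion maps $\HH_{d-1}(K')$ isomorphically onto a direct summand of $\HH_{d-1}(K)$.
\end{lem}

\begin{proof}
We prove (1) and (2) for all $d$ at once, by induction on the number of vertices. Both hold for $K=\{\emptyset\}$. Otherwise choose a vertex $v$. By induction, $K-v$ satisfies (1) and (2).

If $\phi(v)=0$, then $K$ is a cone on $K-v$. It is $d$-collapsible by Lemma \ref{l:Cone}, and its reduced homology vanishes.

If $\phi(v)\ne0$, then $d\ge1$, and by Lemma \ref{l:Link} and induction $\lk(v)$ satisfies (1) and (2) with $d-1$ in place of $d$. Lemma \ref{l:RemoveVertex} now gives (1) for $K$. The complex $K$ is obtained from $K-v$ by attaching a cone along $\lk(v)$, and $\HH_{d-1}(\lk(v))=0$. So there is an exact sequence
\[0\to\HH_{d-1}(K-v)\to\HH_{d-1}(K)\to\HH_{d-2}(\lk(v)).\]
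The last group is free, and therefore so is the image of the last map. It follows that $\HH_{d-1}(K-v)$ is a direct summand of $\HH_{d-1}(K)$ with free complement, which gives (2).

If the pairing is proper, then the previous paragraph applies to every vertex of every induced subcomplex. Adding the missing vertices to $K'$ one at a time proves the final assertion.
\end{proof}

\section{Proof of Theorem \ref{t:main}}
\label{s:Proof}

If $r$ is at least the diameter of $\Gamma$, then every $\VR(X;r)$ is a simplex and there is nothing to prove. We assume from now on that $r$ is less than the diameter. It remains to do two things:
	\begin{enumerate}
		\item construct a proper pairing of genus $d$ for $\VR(\Gamma;r)$, and
		\item find an induced subcomplex that is a join of $d$ 0-spheres.
	\end{enumerate}

\begin{lem}
\label{l:Hamming}
If $\Gamma$ is a Hamming graph, then $\VR(\Gamma;r)$ has a proper pairing of genus $2^r$.
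\end{lem}

\begin{proof}
Take independent indeterminates $c_{i,a}$ and $u_{i,j}$, for $1\le i\le n$, $a\in\Sigma_i$ and $0\le j\le r$. Let $F$ be the field they generate over $\FF_2$, and let $V$ be the commutative algebra
\[V=F[t_0,\dots,t_r]/(t_0^2,\dots,t_r^2).\]
The squarefree monomials form a basis, so $\dim V=2\cdot 2^r$. Define $B(f,g)$ to be the coefficient of $t_0t_1\cdots t_r$ in $fg$. This form is symmetric. It is non-degenerate, because each basis monomial pairs non-trivially with its complementary monomial and with no other.

Set $\ell_i=\sum_j u_{i,j}t_j$. As the characteristic is 2, we have $\ell_i^2=0$. For a vertex $x=(x_1,\dots,x_n)$ define
\[\phi(x)=\prod_{i=1}^n(1+c_{i,x_i}\ell_i).\]
This element has constant term 1, so it is non-zero.

Given vertices $x$ and $y$, let $D$ be the set of coordinates in which they differ, and put $\gamma_i=c_{i,x_i}+c_{i,y_i}$. Then $\gamma_i\ne0$ exactly when $i\in D$, and
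\[\phi(x)\phi(y)=\prod_{i\in D}(1+\gamma_i\ell_i).\]
For a set $S$ of $r+1$ coordinates, let $u_S$ be the square matrix $(u_{i,j})$ with $i\in S$ and $0\le j\le r$. The coefficient of $t_0\cdots t_r$ in $\prod_{i\in S}\ell_i$ is the permanent of $u_S$, which in characteristic 2 equals its determinant. Hence
\[B(\phi(x),\phi(y))=\sum_{S\subset D,\ |S|=r+1}\Big(\prod_{i\in S}\gamma_i\Big)\det u_S.\]
If $|D|\le r$, then the sum is empty. If $|D|>r$, then it is non-zero. Indeed, the polynomials $\det u_S$ are non-zero and no two of them share a monomial, while their coefficients are non-zero and do not involve the $u_{i,j}$. Since $|D|=\rho(x,y)$, this is the condition of Definition \ref{d:Pairing}.
\end{proof}

The next lemma is the inequality conjectured by Selvaraja. It is not needed for Theorem \ref{t:main}, but it isolates the factor of two.

\begin{lem}
\label{l:SetPair}
Let $v_1,\dots,v_m$ and $w_1,\dots,w_m$ be vertices of a Hamming graph, with $\rho(v_i,w_i)>r$ for all $i$ and $\rho(v_i,w_j)\le r$ for all $i<j$. If the $v_i$ are pairwise within distance $r$, then $m\le 2^r$.
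\end{lem}

\begin{proof}
Use the pairing of Lemma \ref{l:Hamming}. The matrix with entries $B(\phi(v_i),\phi(w_j))$ is triangular with non-zero diagonal, so the vectors $\phi(v_i)$ span a subspace $U$ of dimension $m$. The last hypothesis says that $U\subset U^\perp$. Hence $m\le 2^{r+1}-m$.
\end{proof}

Without the last hypothesis, the same argument gives the bound $m\le2^{r+1}$ of Gao and Zhao. Lemma \ref{l:SetPair} can also be deduced from their bound, by applying it to the $2m$ pairs
\[(v_1,w_1),\dots,(v_m,w_m),(w_m,v_m),\dots,(w_1,v_1).\]

\begin{lem}
\label{l:Grassmann}
If $\Gamma$ is a Grassmann or Johnson graph, then $\VR(\Gamma;r)$ has a proper pairing of genus $\binom{2r+1}{r}$.
\end{lem}

\begin{proof}
Since pairings restrict to induced subcomplexes, it is enough to treat Grassmann graphs. Our assumption on $r$ says that $k\ge r+1$ and $n-k\ge r+1$. Extend scalars to the algebraic closure $F$ of $\FF_q$. This does not change the dimensions of the intersections $U\cap U'$.

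Choose a subspace $H\subset F^n$ of codimension $k-r-1$, in general position with respect to the finitely many subspaces $U\cap U'$, including those with $U=U'$. Then
\[\dim(U\cap U'\cap H)=\max\big(0,\ r+1-\rho(U,U')\big).\]
In particular each $U\cap H$ has dimension $r+1$, and two such subspaces meet non-trivially exactly when $\rho(U,U')\le r$.

Each sum $(U\cap H)+(U'\cap H)$ has dimension at most $2r+2$, so a general linear map $\pi\colon H\to F^{2r+2}$ is injective on all of these sums. The subspaces $\pi(U\cap H)$ and $\pi(U'\cap H)$ then have dimension $r+1$, and they are complementary exactly when $\rho(U,U')>r$.

Let $V=\bigwedge^{r+1}F^{2r+2}$, which has dimension $\binom{2r+2}{r+1}=2\binom{2r+1}{r}$. Let $B$ be the wedge product, with values in $\bigwedge^{2r+2}F^{2r+2}\cong F$. This form is non-degenerate, and is symmetric or skew-symmetric according to the parity of $r$. Define $\phi(U)$ to be the wedge product of a basis of $\pi(U\cap H)$. Then $\phi(U)\ne0$, and $B(\phi(U),\phi(U'))\ne0$ exactly when the two subspaces are complementary.
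\end{proof}

\begin{lem}
\label{l:Sphere}
In both cases of Theorem \ref{t:main}, the complex $\VR(\Gamma;r)$ has an induced subcomplex that is a join of $d$ 0-spheres.
\end{lem}

\begin{proof}
It suffices to find $2d$ vertices, each of which is at distance greater than $r$ from exactly one of the others.

In a Hamming graph, allow two values in each of the first $r+1$ coordinates, and fix the remaining coordinates. This gives a copy of $Q_{r+1}$, in which only antipodal vertices are more than $r$ apart.

In a Johnson graph, and hence in a Grassmann graph, choose disjoint subsets $C$ and $T$ of $\{1,\dots,n\}$ with $|C|=k-r-1$ and $|T|=2r+2$. Take the sets $C\cup S$, where $S\subset T$ and $|S|=r+1$. There are $2\binom{2r+1}{r}$ of them, and $C\cup S$ is more than $r$ from $C\cup S'$ only when $S'=T-S$.
\end{proof}

By Lemmas \ref{l:Hamming} and \ref{l:Grassmann}, every $\VR(X;r)$ has a proper pairing of genus $d$. Lemma \ref{l:Genus} then shows that it is $d$-collapsible, that its reduced homology vanishes in dimensions $d$ and above, and that $\HH_{d-1}$ is free. The subcomplex of Lemma \ref{l:Sphere} is a $(d-1)$-sphere, so the last assertion of Lemma \ref{l:Genus} gives $\HH_{d-1}(\VR(\Gamma;r))\ne0$. In particular $\VR(\Gamma;r)$ is not $(d-1)$-collapsible. This completes the proof of Theorem \ref{t:main}.

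\begin{thebibliography}{AJS24}

\bibitem[AA22]{AA}
M.~Adamaszek and H.~Adams, \emph{On Vietoris--Rips complexes of hypercube graphs}, J. Appl. Comput. Topol. \textbf{6} (2022).

\bibitem[AJS24]{AJS}
N.~Alon, Z.~Jin and B.~Sudakov, \emph{The Helly number of Hamming balls and related problems}, preprint, 2024.

\bibitem[AV24]{AV}
H.~Adams and \v Z.~Virk, \emph{Lower bounds on the homology of Vietoris--Rips complexes of hypercube graphs}, Bull. Malays. Math. Sci. Soc. \textbf{47} (2024).

\bibitem[Bac12]{Bachman}
D.~Bachman, \emph{Normalizing topologically minimal surfaces II: Disks}, arXiv:1210.4574.

\bibitem[Fen23]{Feng}
Z.~Feng, \emph{Homotopy types of Vietoris--Rips complexes of hypercube graphs}, preprint, 2023.

\bibitem[F\"ur84]{Furedi}
Z.~F\"uredi, \emph{Geometrical solution of an intersection problem for two hypergraphs}, European J. Combin. \textbf{5} (1984).

\bibitem[GZ]{GZ}
Gao and Zhao, as reported in \cite{Sel}, reference [16].

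\bibitem[Lew19]{Lew}
A.~Lew, \emph{Collapsibility of simplicial complexes of hypergraphs}, Electron. J. Combin. \textbf{26} (2019).

\bibitem[Lov77]{Lovasz}
L.~Lov\'asz, \emph{Flats in matroids and geometric graphs}, Combinatorial Surveys, Academic Press, 1977.

\bibitem[MT09]{MT}
J.~Matou\v sek and M.~Tancer, \emph{Dimension gaps between representability and collapsibility}, Discrete Comput. Geom. \textbf{42} (2009).

\bibitem[Sel26]{Sel}
S.~Selvaraja, \emph{Collapsibility of Vietoris--Rips complexes of hypercube graphs in codimension two}, arXiv:2611.20820.

\bibitem[Shu23]{Shukla}
S.~Shukla, \emph{On Vietoris--Rips complexes (with scale 3) of hypercube graphs}, SIAM J. Discrete Math. \textbf{37} (2023).

\bibitem[Tan11]{Tancer}
M.~Tancer, \emph{Strong $d$-collapsibility}, Contrib. Discrete Math. \textbf{6} (2011).

\bibitem[Weg75]{Wegner}
G.~Wegner, \emph{$d$-collapsing and nerves of families of convex sets}, Arch. Math. (Basel) \textbf{26} (1975).

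\end{thebibliography}

\end{document}
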